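\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A quintic $\mathbb Z_2$-equivariant Li\'enard system]{A quintic $\mathbb Z_2$-equivariant Li\'enard system: a short proof of the global dynamics and the sharp bound of three limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short derivation of the bifurcation diagram and the global phase portraits of $\dot x=y$, $\dot y=-(\mu_1x+\mu_2x^3+x^5)-(\mu_3+\delta x^2)y$. Chen, Chen, Jia and Tang gave the upper bound four for the number of limit cycles and conjectured that the maximum is three. Our argument proves this conjecture. It treats all damping strengths at once and uses no Abelian integrals.
\end{abstract}

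\maketitle

\section{Introduction and main results}

Li\'enard equations $\ddot x+f(x)\dot x+g(x)=0$ model self-sustained oscillations, and they govern the travelling waves of many partial differential equations. The complex Ginzburg--Landau equation leads in this way to
\begin{equation}\label{sys0}
\dot x=y,\qquad \dot y=-(\mu_1x+\mu_2x^3+x^5)-(\mu_3+\delta x^2)y,\qquad \delta>0,
\end{equation}
and to its companion with $-x^5$ in place of $x^5$, which is treated in \cite{I}.

The local unfolding goes back to Dangelmayr, Armbruster and Neveling \cite{DAN}. Chen, Chen, Jia and Tang \cite{II} studied \eqref{sys0} for all parameters and gave the upper bound four for the number of limit cycles. They divide the parameter space into many regions. In the hardest one they estimate zeros of hyperelliptic integrals for small $\delta$ and then use a continuation in $\delta$. Their portraits with five equilibria rest on the conjecture that at most two limit cycles surround all the equilibria. We prove their three main theorems without this conjecture, with three in place of four, and with one correction noted below. No result of \cite{I,II} is used.

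\begin{theorem}\label{t1}
System \eqref{sys0} has a single equilibrium exactly when $z^2+\mu_2z+\mu_1$ has no positive root. In that case the origin attracts every orbit if $\mu_3\ge0$, and a hyperbolic limit cycle attracts every nonconstant orbit if $\mu_3<0$. The dynamics at infinity are those of Proposition~\ref{inf}.
\end{theorem}

Otherwise a scaling $(x,y,t)\to(\sigma x,\sigma^3y,t/\sigma^2)$ puts the outermost equilibria at $E_\pm=(\pm1,0)$ and gives
\begin{equation}\label{sys}
\dot x=y,\quad \dot y=-g(x)-f(x)y,\qquad g=x(x^2+a)(x^2-1),\quad f=\delta(x^2-c),
\end{equation}
with $a\ge-1$ and $c\in\mathbb R$. The parameters of \cite{II} are $a_1=a$ and $a_2=-c$. Put
\[
b=\sqrt{\max\{-a,0\}},\qquad c_0=\max\{b^2,1/3\},\qquad O=(0,0),\qquad \Sigma=(b,0).
\]
A closed orbit is \emph{large} if it surrounds all the equilibria, \emph{central} if it surrounds only $O$, and \emph{lateral} if it surrounds only $E_+$ or only $E_-$. A separatrix of $\Sigma$ is \emph{outer} if it lies in $x>b$ near $\Sigma$, and \emph{inner} if it lies in $|x|<b$ near $\Sigma$. For $\delta\ge2\sqrt3$, $\Gamma$ denotes the separatrix that comes from infinity in the fourth quadrant.

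\begin{theorem}\label{t2}
The bifurcation diagram of \eqref{sys} is made up of the following sets, where $c_2,\dots,c_5$ and the $\gamma_i$ are continuous functions of $(a,\delta)$.
\begin{description}
\item[(i)] The pitchfork surface $a=0$, the transcritical surface $a=-1$, the supercritical Hopf surface $c=0$, $a<0$, the subcritical Hopf surface $c=1$, $a>-1$, the degenerate Bogdanov--Takens curve $a=c=0$, the Bogdanov--Takens curve $a=-1$, $c=1$, and the surface $\delta=2\sqrt3$ of degenerate equilibria at infinity.
\item[(ii)] The homoclinic surface $c=c_2$, $a>-1$, where $c_0<c_2<1$. We set $c_2=1$ for $a=-1$.
\item[(iii)] For $a<0$, the surfaces $c=c_3$ and $c=c_4$, on which a loop joins $\Sigma$ and $-\Sigma$. The first loop passes round $E_\pm$, and the second lies in $|x|\le b$. Here $0<c_4<c_3<c_2$ and $c_4\le b^2/3$. We set $c_3=c_2$ for $a\ge0$.
\item[(iv)] The double limit cycle surface $c=c_5$, $a>a^*$, where $c_0<c_5<c_3$. Here $a^*=a^*(\delta)\in(-1,-1/3)$ is the only root of $c_3(a,\delta)=-a$. The function $c_*$ that equals $c_5$ for $a>a^*$ and $c_3$ for $a\le a^*$ is continuous.
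\item[(v)] For $\delta\ge2\sqrt3$, the surfaces $c=\gamma_i$, $i\ge0$, on which $\Gamma$ or $-\Gamma$, according as $i$ is even or odd, is the outer stable separatrix of $\Sigma$. Here $\gamma_0<\gamma_1<\cdots$ and $\gamma_i\to c_*$.
\end{description}
\end{theorem}

\begin{theorem}\label{t3}
The global phase portraits of \eqref{sys} are given by Table~\ref{tab}, Proposition~\ref{inf} and the symmetry $(x,y)\to(-x,-y)$. If $\delta\ge2\sqrt3$, then $\Gamma$ tends to $((-1)^i,0)$ for $\gamma_{i-1}<c<\gamma_i$, where $\gamma_{-1}=-\infty$, and to the outermost cycle or loop for $c\ge c_*$.

Moreover, \eqref{sys} has at most three limit cycles, counted with multiplicity. It has three exactly when $c_2<c<1$.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|c|c|c|c|l|}
\hline
 & & \multicolumn{2}{c|}{inner separatrices} & \multicolumn{2}{c|}{outer separatrices} & \\
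range of $c$ & limit cycles & unstable & stable & unstable & stable & in \cite{II}\\
\hline
$c\le0$ & none & $O$ & $\infty$ & $E_+$ & $\infty$ & $XI$\\
$0<c<c_4$ & $L_0$ & $L_0$ & $\infty$ & $E_+$ & $\infty$ & $X$\\
$c=c_4$ & none & $-\Sigma$ & $-\Sigma$ & $E_+$ & $\infty$ & $HE_2$\\
$c_4<c<c_*$ & none & $E_-$ & $O$ & $E_+$ & $\infty$ & $IX$\\
$c_5\le c<c_3$ & $L'$, $L$ & $E_-$ & $O$ & $E_+$ & $L'$ & $DL_2$, $VIII$\\
$c=c_3$ & $L$ if $a>a^*$, else none & $-\Sigma$ & $O$ & $E_+$ & $-\Sigma$ & $HE_1$\\
$c_3<c<c_2$ & $L$ & $L$ & $O$ & $E_+$ & $O$ & $VII$\\
$c=c_2$ & $L$ & $L$ & $O$ & $\Sigma$ & $\Sigma$ & $HL_2$\\
$c_2<c<1$ & $L_+$, $L_-$, $L$ & $L$ & $O$ & $L$ & $L_+$ & $VI$\\
$c\ge1$ & $L$ & $L$ & $O$ & $L$ & $E_+$ & $V$\\
\hline
\end{tabular}
\medskip
\caption{Limit cycles, and limit sets of the separatrices of $\Sigma$. The last column gives the names used in \cite{II} for $-1<a<0$, $\delta<2\sqrt3$.}
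\label{tab}
\end{table}

In the table, $L_0$ is central and stable, $L_\pm$ are lateral and unstable, $L$ is large and stable, and $L'$ is large, unstable and inside $L$. All are hyperbolic, except that $L'=L$ is a double cycle at $c=c_5$. For $a\ge0$ there are no inner separatrices, the first four rows merge into $c<c_5$, and the sixth and seventh rows are absent. For $a=-1$ the eighth and ninth rows are absent, and Lemma~\ref{loc} says which outer separatrices exist.

The functions $\varphi_1,\varphi_2$ of \cite{II} are $-c_2$, and $\varphi_j=-c_j$ for $j=3,4,5$. The correction concerns \cite[Theorem 2(xi)]{II}, which lists four families of connections with infinity for $a<0$. We show that the inner separatrices never coincide with $\pm\Gamma$, so only two families occur.

The main step is Proposition~\ref{key}: a nonhyperbolic large cycle is double and attracts from outside. It follows from the identity \eqref{id} and the interlacing of the zeros and poles of $g/(fF)$, where $F=\int_0^xf$. Duff's rotated vector fields \cite{Duff} then give the whole diagram.

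Several ingredients are known. The width and midpoint of an arc, and the idea of following a fitted model parameter along the arc, appear in \cite{OAI}. Feng \cite{Feng} works with the quantities called $u,v,p,q,\tau$ below. Cao, Chen and Tang \cite{CCT} also pass from the type of the nonhyperbolic cycles to a bound in a monotone family. These three papers concern a single potential well. Comparison at equal values of $F$ is classical \cite{DR,Zh} and is used in \cite{II}. The quadratic forms in Lemma~\ref{ident} are variants of Cherkas's Dulac functions \cite{Ch}.

Section 2 deals with equilibria, Section 3 with cycles and loops, and Section 4 completes the proofs. Throughout, $G=\int_0^xg$ and $\lambda=g/f$. The energy $H=y^2/2+G$ satisfies $\dot H=-fy^2$.

\section{Local bifurcation}

\begin{lemma}\label{loc}
For $a<0$, $O$ is attracting if $c\le0$ and repelling if $c>0$. For $a>-1$, $\Sigma$ is a topological saddle, and $E_\pm$ are attracting if $c<1$ and repelling if $c\ge1$. For $a=-1$, $\Sigma=E_+$ is a cusp if $c=1$ and a saddle-node otherwise. It then has two inner separatrices, an outer stable one only if $c<1$, and an outer unstable one only if $c>1$. The finite equilibria bifurcate as in Theorem~\ref{t2}(i).
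\end{lemma}

\begin{proof}
At an equilibrium the determinant is $g'$ and the trace is $-f$. We have $g'(0)=-a$, $g'(1)=2(1+a)$, and $g'(b)<0$ if $0<b<1$. At a weak focus the first focal value has the sign of $f'g''-f''g'$ \cite{CLW}. This equals $-2\delta b^2<0$ at $O$ and $8\delta(3+a)>0$ at $E_\pm$.

A triple zero of $g$ with $g'''<0$ gives a topological saddle. A double zero gives a saddle-node if $f\ne0$ there, with centre flow $\dot x\sim-g/f$, and a cusp if $f=0$ \cite[Chapter 2, Theorems 7.1--7.3]{Zh}. This covers $a=0$, where three zeros of $g$ merge, and $a=-1$, where two cross. The nilpotent points are of the stated Bogdanov--Takens types because $f''(0)g'''(0)\neq0$ for $a=0$ and $f'(1)g''(1)\ne0$ for $a=-1$.
\end{proof}

We compactify the plane with weights $(1,3)$, as in \cite{DH}.

\begin{proposition}\label{inf}
All forward orbits of \eqref{sys0} enter a compact set, which can be chosen locally uniformly in the parameters. For $\delta<2\sqrt3$ there is no equilibrium at infinity. For $\delta>2\sqrt3$ the second and fourth quadrants each contain a repelling node and a saddle at infinity, and the unstable separatrix of the saddle enters the plane. The two points merge into a saddle-node at $\delta=2\sqrt3$.
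\end{proposition}

\begin{proof}
Put $\tilde F=F-x$ and $Y=y+\tilde F$. The proper function $Y^2/2+\int_0^x(g-\tilde F)$ has derivative $-Y^2-\tilde F(g-\tilde F)$, which tends to $-\infty$ at infinity. The ends of the $y$-axis are regular points. With $x=1/z$, $y=\eta/z^3$ and a change of time, the system becomes
\[
\dot z=-z\eta,\qquad \dot\eta=-(3\eta^2+\delta\eta+1)+O(z^2).
\]
The quadratic has discriminant $\delta^2-12$, and its real roots are negative.
\end{proof}

\section{Limit cycles, homoclinic loops and heteroclinic loops}

Let $r>0$ and $g(r)>0$. The orbit through $(r,0)$ arrives along a graph $y=u(x)>0$ and leaves along a graph $y=-v(x)<0$, where
\[
u'=-g/u-f,\qquad v'=-g/v+f.
\]
Put
\[
S=u+v,\quad Q=\frac{u^2-v^2}2,\quad m=F+\frac{u-v}2,\quad \theta=\frac1v+\frac1u,\quad \omega=\frac1v-\frac1u .
\]
Then
\begin{equation}\label{basic}
S'=-g\theta,\qquad Q'=-fS,\qquad m'=\tfrac12g\omega,\qquad \big(\ln(u/v)\big)'=g\theta\omega-f\theta,
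\end{equation}
\begin{equation}\label{SQ}
uv=\frac{S^2}4-\frac{Q^2}{S^2},\qquad \theta=\frac{4S^3}{S^4-4Q^2},\qquad \omega=\frac{8SQ}{S^4-4Q^2}.
\end{equation}

The tangent of a closed orbit turns once, so the orbit meets the $x$-axis twice. If it surrounds $O$, it is symmetric, so $u(0)=v(0)>0$, and we put $l=0$. Otherwise it is lateral, and up to symmetry it lies over an interval $[l,r]$ with $b<l<1<r$. In both cases $Q(l)=Q(r)=0$, so \eqref{basic} gives
\[
l^2<c<r^2,\qquad u>v\ \text{ on }(l,r).
\]
The same holds for a homoclinic loop in $x\ge b$, with $l=b$. On a closed orbit $u/v\to1$ at both ends. Hence
\begin{equation}\label{D}
D:=\int_l^rf\theta\,dx=\int_l^rg\theta\omega\,dx .
\end{equation}
Now $\oint f\,dt$ equals $D$ or $2D$. So the orbit is hyperbolic and stable if $D>0$, and hyperbolic and unstable if $D<0$.

\subsection{Small limit cycles}

\begin{lemma}\label{central}
A symmetric closed orbit with $g\ge0$ on $[0,r]$ has $D>0$ and $3c<r^2$.
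\end{lemma}

\begin{proof}
Use \eqref{D}, and $F(r)=m(r)>m(0)=0$.
\end{proof}

The stability statement in the next lemma is of the type of Zhang's uniqueness theorem; see \cite{Zh} and \cite[Theorem 1.1]{CCT}.

\begin{lemma}\label{lateral}
If there is a lateral cycle, or a homoclinic loop in $x\ge b$, then $c_0<c<1$. Every lateral cycle has $D<0$.
\end{lemma}

\begin{proof}
We have $F(l)=m(l)>m(1)>F(1)$. This means $3c>1+l+l^2$, so $c>c_0$.

Each value of $S$ in $(0,S(1))$ is taken at two points $x_1<1<x_2$. Subscripts denote values at these points. With $h=f/g$ we have $dQ/dS=huv$. By \eqref{SQ}, the difference $\Delta=Q_1-Q_2$ satisfies
\[
\frac{d\Delta}{dS}+h_2\frac{Q_1+Q_2}{S^2}\,\Delta=(h_1-h_2)u_1v_1,\qquad \Delta(0)=\Delta(S(1))=0 .
\]
The coefficient of $\Delta$ is integrable, because $2Q<S^2$ and $|h_2\,dS|=|f\theta\,dx|$. Write
\[
h=\frac{\delta}{x(x^2+a)}\cdot\frac{x^2-c}{x^2-1}=-\frac{\delta}{x-x^3}\cdot\frac{x^2-c}{x^2+a}.
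\]
If $c\ge1$, the first form gives $h_1>h_2$, which is incompatible with the boundary values of $\Delta$. So $c<1$.

Now $h$ decreases on $(b,\sqrt c]$ and $(1,\infty)$ by the first form, and on $[\sqrt c,1)$ by the second. Thus $h_1-h_2$ decreases as $S$ increases. After multiplication by an integrating factor, $\Delta$ therefore first rises and then falls, so $\Delta>0$. By \eqref{SQ} and \eqref{D}, $D=\int_0^{S(1)}(\omega_2-\omega_1)\,dS<0$.
\end{proof}

\subsection{Large limit cycles}

We use the partial fraction expansion
\begin{equation}\label{pf}
\frac{\delta^2\lambda}{3F}=1+\frac A{x^2-c}+\frac B{x^2-3c},\qquad A=\frac{(c+a)(1-c)}{2c},\quad B=\frac{(3c+a)(3c-1)}{2c}.
\end{equation}

\begin{lemma}\label{low}
There is no large cycle if $b^2\le c\le1/3$. Every large cycle with $c\le c_0$ has $D>0$.
\end{lemma}

\begin{proof}
Let $w_0=F(\sqrt c)$. For $w_0<w<\min\{0,F(r)\}$ let $x_1<\sqrt c<x_2$ be the positive roots of $F=w$. Put $\Lambda=\lambda_1-\lambda_2$ and $\Delta=Q_2-Q_1$. Then
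\begin{equation}\label{pair}
\frac d{dw}\frac{u_2^2-u_1^2}2=\Lambda-(u_2-u_1),\qquad
\frac d{dw}\frac{v_2^2-v_1^2}2=\Lambda+(v_2-v_1),\qquad
\frac{d\Delta}{dw}=S_1-S_2 .
\end{equation}
All three differences vanish at $w_0$. The first two equations are linear in the differences of squares, with forcing $\Lambda$. Note that $1/(x^2-c)$ is larger at $x_2$ than at $x_1$, while $1/(x^2-3c)$ is smaller. Note also that $\Delta(0)=Q(\sqrt{3c})>0$ whenever $F(r)>0$, and that $F(r)>0$ if $3c\le1$.

If $b^2\le c\le1/3$, then $A\ge0\ge B$, so $\Lambda\ge0$. Hence $S_2\ge S_1$ and $\Delta(0)\le0$, a contradiction.

In the remaining cases $c\le b^2$, and either $A<0$ or $A=0<B$. We claim that $F(r)>0$ and $\Delta>0$ on $(w_0,0]$. If $B\ge0$, then $\Lambda<0$, and therefore
\begin{equation}\label{slow}
u_2<u_1,\qquad v_2<v_1 .
\end{equation}
So $\Delta$ increases and $Q_2$ cannot reach zero, which proves the claim.

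If $B<0$, then $3c<1$, so $F(r)>0$. By \eqref{pf}, $\Lambda/|w|$ increases from $-\infty$. Thus each of $u_2-u_1$ and $v_2-v_1$ starts negative, and stays nonnegative once it has vanished. At a first zero of $\Delta$ these two differences would have the same sign and a nonnegative sum. Both would be nonnegative from then on, giving $\Delta(0)\le0$. The claim follows.

By \eqref{SQ}, $\theta=\sum_{j\ge0}4^{j+1}Q^{2j}S^{-4j-1}$ is increasing in $Q$ and convex in $S$. Hence
\[
\theta_2-\theta_1\ge\alpha\,(S_1-S_2),\qquad \alpha=-\frac{\partial\theta}{\partial S}(S_1,Q_1)>0 .
\]
Since $x_1<b$, $S_1$ increases and $Q_1$ decreases with $w$, so $\alpha$ decreases. Therefore
\[
D>\int_{w_0}^0(\theta_2-\theta_1)\,dw\ge\int_{w_0}^0\alpha\,d\Delta=\alpha(0)\Delta(0)-\int_{w_0}^0\Delta\,d\alpha>0.\qedhere
\]
\end{proof}

For the rest of this subsection, fix a large cycle with $D=0$. By Lemma~\ref{low}, $c>c_0$. Let $\partial$ denote the derivative with respect to $r$ at fixed $x$, and put $p=\partial u$, $q=\partial v$. Then $p'=gp/u^2$ and $q'=gq/v^2$, and both $up$ and $vq$ tend to $g(r)$ as $x\to r$. So $p,q>0$ and
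\[
\tau:=\ln\frac{up}{vq}=\int_x^rf\theta\,dx .
\]
Define
\[
P=\partial Q=up-vq,\qquad J=\partial\tau,\qquad \psi=\frac1{u^2}-\frac1{uv}+\frac1{v^2},\qquad M=J+P\psi .
\]
Since $\tau(0)=\tau(r)=0$ and $f$ changes sign once, $\tau$ and $P$ are positive on $(0,r)$. Also $p(0)=q(0)$, and
\begin{equation}\label{var}
P'=-f(p+q),\qquad J'=f\Big(\frac p{u^2}+\frac q{v^2}\Big),\qquad \theta'=g\theta\psi-f\theta\omega .
\end{equation}

\begin{lemma}\label{ident}
Let $\Phi$ be any primitive of $f$, and put $k=(2Q+\Phi S)/P$. Then $k\to\Phi(r)/f(r)$ as $x\to r$, and
\begin{equation}\label{id}
(kJ-\Phi\theta)(x)=-\int_x^rk'M\,dx .
\end{equation}
Moreover, $k'\le0$ on any interval $(x_0,r)$ with $x_0\ge\sqrt c$ on which $n:=\lambda'\Phi-g\le0$. If $\Phi=F$ and $n\le0$ on $(0,\sqrt c)$, then $k'\le0$ there too.
\end{lemma}

\begin{proof}
By \eqref{basic} and \eqref{var},
\begin{equation}\label{kp}
k'P=kf(p+q)-fS-g\Phi\theta .
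\end{equation}
So $Z=kJ-\Phi\theta$ satisfies
\[
Z'-k'M=f\Big[k\Big(\frac p{u^2}+\frac q{v^2}-(p+q)\psi\Big)+\Phi\theta\omega+(S\psi-\theta)\Big].
\]
The first term in the bracket is $-kP\omega/(uv)=-\theta\omega(u-v+\Phi)$, and the last is $\theta\omega(u-v)$. Hence $Z'=k'M$.

Near $r$, the functions $u$ and $-v$ are the values at $\xi=\pm\sqrt{r-x}$ of one analytic function of $(\xi,r)$, which has a simple zero at $\xi=0$. Thus $S,Q,P,\tau$ are odd and analytic in $\xi$, and $P\sim f(r)S$. It follows that $k$ is even and analytic, with the stated limit, and that $k'M=O(1/\xi)$ is integrable in $x$. So the odd meromorphic function $Z$ is bounded, and therefore vanishes at $\xi=0$. This proves \eqref{id}.

For $x\neq\sqrt c$ put
\[
N=\frac{u^2+u\Phi+\lambda\Phi}{up}-\frac{v^2-v\Phi+\lambda\Phi}{vq}.
\]
The two fractions have derivatives $n/(up)$ and $n/(vq)$. Since $up>vq$, we get $N'\ge0$ wherever $n\le0$. Equation \eqref{kp} can be rewritten as $k'=fNSpq/P^2$. Finally $N(r)=0$, and $N(0)=0$ if $\Phi=F$. So $fN\le0$ on the stated intervals.
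\end{proof}

Observe that $n=\Phi^2(\lambda/\Phi)'$.

\begin{proposition}\label{key}
A nonhyperbolic large cycle is double. It attracts from outside and repels from inside.
\end{proposition}

\begin{proof}
At $x=0$ we have $Q=\partial Q=0$ and $\partial^2Q=vqJ$. Since $Q(0)$ is the energy lost in a half-turn, it suffices to prove $J(0)>0$.

\emph{Step 1: $J>0$ on $(x_0,r)$, where $x_0=\max\{1,\sqrt c\}$.} This is an infinitesimal form of a classical comparison, for which see \cite{DR} and \cite[Chapter 4, Lemma 4.5]{Zh}. Take $\Phi=F-F(x_0)$. For $x>x_0$,
\[
\frac\lambda\Phi=\frac{x^2+a}{\delta(x^2-c)}\left(\frac3\delta+\frac{(3c-1)(x-x_0)+x_0^3-x_0}{\Phi}\right).
\]
Both factors are positive and decreasing, because $c>c_0$ and $\Phi$ is convex. By Lemma~\ref{ident}, $k'\le0$ and $k>0$ on $(x_0,r)$, and $J\to+\infty$ as $x\to r$. If $J$ had a largest zero in $(x_0,r)$, then $M>0$ to its right, and \eqref{id} would give $kJ\ge\Phi\theta>0$ at that zero. This proves Step 1.

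If $c\ge1$, then $J'<0$ on $(0,x_0)$ by \eqref{var}, and we are done. Assume from now on that $c_0<c<1$.

\emph{Step 2: $M\ge J(0)$ on $[0,b]$, and $M>0$ on $[b,r)$.} Put $z=p/q$ and $\kappa=\partial\ln z=J-p/u+q/v$. Then
\[
\frac{z'}z=-g\theta\omega,\qquad \kappa'=2g\Big(\frac q{v^3}-\frac p{u^3}\Big),\qquad \Big(\frac pS\Big)'=\frac{gp}{u^2v},\qquad \Big(\frac qS\Big)'=\frac{gq}{uv^2}.
\]
Define the continuous, piecewise smooth function
\[
K=\begin{cases}\kappa+2(p-q)/S,& z\ge1,\\ \kappa+(z-1/z)(p+q)/S,& z\le1.\end{cases}
\]
We claim that on $(0,r)$ we have $J<K\le M$, and that $K'$ has the sign of $g$. Where $z\ge1$,
\[
K=J+\frac{u-v}S\Big(\frac pu+\frac qv\Big),\qquad K'=2g\omega\Big(\frac p{u^2}+\frac q{v^2}\Big),
\]
and $K\le\kappa+(p-q)\theta=J+P/(uv)\le M$. Where $z\le1$,
\[
K=J+\frac PS\Big(\frac zu+\frac1{zv}\Big),\qquad K'=\frac{gP}{u^3v^3}\Big(zv(2v-u)+\frac{u(2u-v)}z\Big).
\]
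Here $z>v/u$, since $P>0$. The first parenthesis decreases in $z$ on $[v/u,1]$ and equals $S\psi$ at $z=v/u$, so $K\le M$. The second exceeds $u^2-uv>0$. This proves the claim.

Hence $M\ge K\ge K(0)=J(0)$ on $[0,b]$, and $M\ge K\ge K(1)>J(1)\ge0$ on $[b,1]$. On $(1,r)$ we have $M>J>0$. This proves Step 2. If $b=0$, it already gives $J(0)=M(0)>0$.

\emph{Step 3: the case $b>0$.} Take $\Phi=F$. Since $b^2<c<1<3c$, both $A$ and $B$ in \eqref{pf} are positive. So $n\le0$, and $k'\le0$ on all of $(0,r)$. By l'H\^opital's rule, $k(0)=u(0)/p(0)$ is finite. Now \eqref{id} and Step 2 give
\[
k(0)J(0)=-\int_0^rk'M\,dx>\big(k(0)-k(b)\big)J(0).
\]
The inequality is strict because $k'P=-gF\theta<0$ at $\sqrt c$. Thus $k(b)J(0)>0$. Finally $k=S(2m-F)/P$ is positive at $b$, since $m(b)>m(0)=0>F(b)$.
\end{proof}

\subsection{Loops and the number of limit cycles}

For $s>0$, follow the orbit from $(-b,s)$ while $y>0$. Let $U(s,c)$ be its ordinate at $x=b$, or $0$ if it does not get there. Let $R_+(s,c)$ and $R_-(s,c)\le\infty$ be the abscissas of the right ends of the maximal orbit graphs $y=y(x)\ne0$ through $(b,s)$ and $(b,-s)$. At $s=0$ take the limits $s\downarrow0$. They describe separatrices of $\pm\Sigma$, with $R_\pm=1$ if the separatrix is absent.

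These functions are continuous in $(s,a,c,\delta)$. Indeed, each separatrix involved is either a strong invariant manifold or the only orbit that tends to its equilibrium within its quadrant, so it varies continuously.

The slope $-g/y-f$ increases with $c$. By the comparison theorem, $U$ and $R_+$ are nondecreasing in $s$ and $c$, while $R_-$ is nondecreasing in $s$ and nonincreasing in $c$. Ordered graphs with different $c$ cannot touch, so the monotonicity of $R_\pm$ is strict where $1<R_\pm<\infty$. For the same reason a given connection of separatrices occurs for at most one $c$.

Since $g<0$ on $(b,1)$, we have $R_\pm\ge1$. By Lemma~\ref{loc}, $R_+(s,c)=R_-(s',c)=1$ occurs only when $b=c=1$ and $s=s'=0$. Put
\[
d_0(c)=R_+(0,c)-R_-(0,c),\qquad d(s,c)=R_+(U(s,c),c)-R_-(s,c).
\]
For $c\le0$ the energy decreases along orbits, so $U(0,c)=0$ and $d_0,d<0$. For $c\ge b^2>0$ it increases in $|x|<b$, so $U(0,c)>0$. For large $c$ it increases throughout $\{H\le G(b)+s^2/2\}$, so $d_0,d>0$.

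Thus $d_0$ has a unique zero $c_2$, and $d(s,\cdot)$ has a unique zero $C(s)>0$. Put $c_3=C(0)$. For $b>0$, let $c_4\in(0,b^2)$ be the largest zero of $U(0,\cdot)$; it is the only value at which the inner separatrices form a loop. By uniqueness, these functions are continuous in all their arguments.

For $b<1$ there is a homoclinic loop at $c_2$, so $c_0<c_2<1$ by Lemma~\ref{lateral}. For $b=1$ we have $c_2=1$, and for $b=0$ we have $c_3=c_2$. For $b>0$,
\[
d(0,c_4)=d_0(c_4)<0=d_0(c_2)<d(0,c_2).
\]
Hence $c_4<c_3<c_2$, and at $c_3$ there is a loop through $\pm\Sigma$ that passes round $E_\pm$.

\begin{proposition}\label{small}
There is a lateral cycle round $E_+$ exactly when $c_2<c<1$. For $b>0$ there is a central cycle exactly when $0<c<c_4$. Each is unique, and $c_4\le b^2/3$.
\end{proposition}

\begin{proof}
Two adjacent hyperbolic cycles with no equilibrium between them have opposite stability. So Lemmas~\ref{central} and~\ref{lateral} give uniqueness.

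Let $b<1$. An outer separatrix and a segment of the $x$-axis enclose a region round $E_+$ that traps orbits forwards if $c<c_2$ and backwards if $c>c_2$. For $c_2<c<1$ the point $E_+$ attracts, so the Poincar\'e--Bendixson theorem gives a cycle. For $c<c_2$ an unstable cycle would be surrounded by a second lateral cycle, which is impossible. A cycle at $c=c_2$ would be hyperbolic and would persist for some $c<c_2$.

Likewise the inner separatrices trap orbits round $O$ forwards if $c<c_4$ and backwards if $c>c_4$, and the same argument applies with time reversed. Lemma~\ref{central} then gives $3c_4\le b^2$.
\end{proof}

\begin{proposition}\label{large}
Large cycles correspond to the roots $s>0$ of $C(s)=c$, and $D$ has the sign of $C'(s)$. Moreover $C(s)\to\infty$ as $s\to\infty$. If $c_3\le b^2$, then $C'>0$. If $c_3>b^2$, then $C$ has exactly one critical point. It is a nondegenerate minimum, with value $c_5\in(c_0,c_3)$.
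\end{proposition}

\begin{proof}
If the orbit from $(-b,s)$ passes above $\Sigma$, turns once and returns to $x=b$, call the point of return $(b,-T(s,c))$. Otherwise put $T=0$. Large cycles are the positive fixed points of $T$. If $s>0$ and $U(s,c)=0$, then $c\le c_4$ and $d(s,c)\le d_0(c)<0$. So for all $s>0$, $T-s$ has the sign of $d$, and the fixed points are given by $c=C(s)$. By Proposition~\ref{inf}, $C(s)\to\infty$, locally uniformly in $(a,\delta)$.

At a fixed point the variational equations give $T_c>0$ and $T_s=e^{-D}$. Hence $C'=(1-e^{-D})/T_c$. Where $C'=0$, Proposition~\ref{key} gives $C''=-T_{ss}/T_c>0$. So $C$ has at most one critical point. Its critical value lies below $c_3$, and above $c_0$ by Lemma~\ref{low}. In particular there is none if $c_3\le b^2$.

Let $c_3>b^2$. As $s\to0$ the cycles converge to the loop. They spend an unbounded time near $\pm\Sigma$, where $f$ is negative and bounded away from zero, and a bounded time elsewhere. So $C'<0$ for small $s$, and the minimum exists.
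\end{proof}

\begin{lemma}\label{star}
There is $a^*\in(-1,-1/3)$ such that $c_3-b^2$ has the sign of $a-a^*$.
\end{lemma}

\begin{proof}
If $b^2<1/3$, then $C(s)\ne1/3$ for $s>0$ by Lemma~\ref{low}, so $c_3\ge1/3>b^2$. If $b=1$, then $c_3<1$. It remains to show that every zero of $c_3-b^2$ has $b^2>1/3$, and that the sign changes there from $+$ to $-$ as $b$ increases.

At such a zero consider the loop, with $c=b^2$. Both $v$ and $f$ vanish to first order at $x=b$. So the linear equations \eqref{pair} still have integrable coefficients, and the comparison in Lemma~\ref{low} applies. It gives $b^2>1/3$, $F(r)>0$ and \eqref{slow}.

Replace the factor $x^2-1$ of $g$ by $x^2-\nu$. After scaling, this replaces $b^2=c$ by $b^2/\nu$. Let $\chi=\int f\,dt$ along the connection from $-\Sigma$ to $\Sigma$, with $\chi=0$ at $(b,u(b))$. By Melnikov's formula \cite{Perko}, the derivative of $d(0,c)$ at $\nu=1$ is a positive multiple of
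\[
-\int e^{\chi}\,\frac{\partial g}{\partial\nu}\,dx=\int e^\chi x(x^2-c)\,dx=-\frac14\int(x^2-c)^2e^\chi\,\frac{dF}{y}.
\]
The measure $dF/y=f\,dt$ is negative before the point $(b,u(b))$ and positive after it. Follow the connection in both directions from that point. Backwards, $-|F|$ runs from $w_0$ to $0$ and back, with $|y|=u_1$ and then $|y|=v_1$. Forwards, $F$ runs through the same values with $|y|=u_2$ and then $|y|=v_2$, and in between there is an extra piece with $F>0$.

By \eqref{slow}, both $1/|y|$ and $\chi$ are larger at the forward point than at the corresponding backward point. So is $|x^2-c|$, because $x_1^2+x_1x_2+x_2^2=3c$ implies $x_1^2+x_2^2>2c$. Hence the derivative is negative. Since $d(0,c)$ has the sign of $c-c_3$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t3}}

\begin{proof}[Proof of Theorem \ref{t1}]
The first assertion is clear, and in that case $xg(x)>0$ for $x\ne0$. If $\mu_3\ge0$, then $H$ decreases strictly along nonconstant orbits, so they tend to $O$. If $\mu_3<0$, then $H$ increases near $O$. By Proposition~\ref{inf} and the Poincar\'e--Bendixson theorem, every nonconstant orbit then tends to a closed orbit. Lemma~\ref{central} uses only the oddness and the sign of $g$. So all closed orbits are hyperbolic and stable, and there is only one.
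\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Section 2 gives (i). Subsection 3.3 gives (ii)--(iv), with $c_*=\min C$. That there are no further bifurcation sets follows from the portraits determined in the next proof. We prove (v).

Let $\delta\ge2\sqrt3$. By Proposition~\ref{inf}, $\Gamma$ is a strong unstable manifold, and for large $x$ it is the limit of the graphs $y=-v(x)$ as $r\to\infty$. So it depends continuously on the parameters and moves down as $c$ increases.

Suppose that $c\le\min\{-a,1/3\}$, and put $\Phi=F-F(1)$. For $x>1$,
\[
\frac\lambda\Phi=\frac3{\delta^2}\cdot\frac{x^2+a}{x^2-c}\cdot\frac{x^2+x}{x^2+x+1-3c}\le\frac14 .
\]
On the curve $v=\Phi/2$ we get $v'=f(1-\lambda/v)\ge\Phi'/2$. Hence $v\le\Phi/2$ on $(1,r]$ for every $r$, and $\Gamma$ runs directly into $E_+$. For $a<0$ this covers all $c\le c_4$. For $c>c_4$ the inner stable separatrices stay in $|x|<b$. So they never coincide with $\pm\Gamma$.

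For $c\le c_*$, let $(b,-s_0(c))$ be the point where the initial graph of $\Gamma$ meets $x=b$, with $s_0=0$ if there is none. Put $s_{i+1}=T(s_i,c)$, where $T(0,c)=0$. Each $s_i$ is continuous and nondecreasing in $c$, and vanishes for $c\le\min\{-a,1/3\}$. It is positive at $c_*$, where $\Gamma$ lies outside the double cycle or the loop. Let $\gamma_i<c_*$ be its largest zero.

For $c<c_3$, $T$ vanishes near $(0,c)$, so $\gamma_{i+1}>\gamma_i$. For $c<c_*$ we also have $T(s,c)<s$ for all $s>0$, so some $s_i(c)$ vanishes. Hence $\gamma_i\to c_*$.

At $c=\gamma_i$, $\Gamma$ arrives along the outer stable separatrix of $(-1)^i\Sigma$ after $i$ half-turns. By strict monotonicity it passes inside that separatrix for $\gamma_{i-1}<c<\gamma_i$, and outside it for $c>\gamma_i$. Both conditions are open, so $\gamma_i$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition~\ref{large} and Lemma~\ref{star}, there is no large cycle for $c<c_*$, and there is exactly one for $c>c_3$. If $a>a^*$, there is a double one at $c_5$, there are two for $c_5<c<c_3$, and there is one at $c_3$. If $a\le a^*$, there is none at $c_3$. Now $c_4<c_*\le c_3\le c_2$, so Proposition~\ref{small} completes the second column of Table~\ref{tab}. In particular there are at most three limit cycles, and there are three exactly when $c_2<c<1$.

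It remains to follow the separatrices of $\Sigma$. By the proof of Proposition~\ref{small}, the outer unstable one is trapped in $x>b$ if $c<c_2$, and the outer stable one if $c>c_2$. The inner unstable one is trapped in $|x|<b$ if $c<c_4$, and the inner stable one if $c>c_4$. The sign of $d(0,c)$ gives two more cases. For $c_4<c<c_3$ the inner unstable separatrix enters $x<-b$ and is trapped there. For $c_3<c<c_2$ the outer stable separatrix, followed backwards, enters $|x|<b$ and is trapped there.

By the Poincar\'e--Bendixson theorem, the limit set of a trapped separatrix is the small cycle of its region if there is one, and $O$ or $E_\pm$ otherwise. This also applies to $\Gamma$ for $\gamma_{i-1}<c<\gamma_i$.

Every other separatrix of $\Sigma$ belongs to a loop or follows the iterates of the increasing map $T$ or of its inverse. In the latter case its limit set is the innermost large cycle if there is one; otherwise it comes from infinity. In the same way, $\Gamma$ tends to the outermost cycle or loop for $c\ge c_*$.

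Finally, let $\delta\ge2\sqrt3$ and $c<c_*$. Then $\pm\Gamma$, together with the bounded separatrices and their limit sets, separate the two repelling sectors at infinity. This determines the sector from which each remaining unbounded separatrix comes, and completes the portraits.
\end{proof}

\end{document}
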